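# An elementary proof of the Godbersen inequalities and their equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that simplices are the only full-dimensional extremizers of Godbersen's inequality and of its higher-order generalization. The two previous proofs rely on the Alexandrov–Fenchel inequality and on a separate theorem characterizing simplices. Ours uses neither. The only inequality for mixed volumes that it takes as given is monotonicity, and the simplex is identified by a dimension count.

## 1. Introduction

Let $n\ge2$. A convex body is a nonempty compact convex set. We write $|K|$ for volume, $V$ for mixed volume, and $K[m]$ for $m$ copies of $K$. Let $\iota_1,\dots,\iota_p:\mathbb R^n\to(\mathbb R^n)^p$ be the inclusions of the factors, and let $\Delta_p=\iota_1+\dots+\iota_p$ be the diagonal map. For $k=(k_0,\dots,k_p)$, the symbol $\binom nk$ denotes the multinomial coefficient.

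**Theorem.** *Let $p\ge1$, and let $k_0,\dots,k_p$ be nonnegative integers with sum $n$. Every convex body $K\subset\mathbb R^n$ satisfies*

$$
\frac{(pn)!}{(n!)^p}\,V\bigl(-\Delta_pK[n-k_0],\,\iota_1K[n-k_1],\dots,\iota_pK[n-k_p]\bigr)\le\binom nk|K|^p. \tag{1}
$$

*If $|K|>0$ and all $k_i<n$, then equality holds if and only if $K$ is a simplex.*

The case $p=1$ is Godbersen's conjecture of 1938 [6]:

$$
V(K[m],-K[n-m])\le\binom nm|K|,
$$

with equality for $0<m<n$ and $|K|>0$ exactly when $K$ is a simplex. The general case was conjectured by Schneider [10] and independently by Kotrbatý; see [4] for the history.

### Previous proofs

Kotrbatý and Mouamine [7] proved the inequality for $p=1$ and observed that their argument extends to all $p$. They also settled equality for polytopes when $p=1$. Two proofs of the full theorem followed.

* **Fryš, Kotrbatý, Mouamine and Wang [5]** turn equality into an incidence condition on the faces of the polar body. For this they use an equality criterion for the Alexandrov–Fenchel inequality, a local projection formula for mixed area measures, and results of van Handel and Wang on the supports of these measures. They then prove that the incidence condition characterizes simplices.
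* **Friedland, Putterman and Szusterman [3]** give the simpler of the two proofs. They show that equality in order $p$ forces equalities in order $2p$. They combine these with an induction based on the Alexandrov–Fenchel equality criterion to obtain $V(K[n-1],-K)=n|K|$. Finally, they invoke the theorem that only simplices have Minkowski asymmetry $n$.

### What is new

The new part is Step 3 below, a first-variation argument showing that equality forces a simplex whenever some $k_i$ equals $1$. In that case the mixed volume depends linearly on the surface area measure of the body in position $i$. Perturbing this measure shows that the surface area measure of an extremizer has at most $n+1$ points in its support.

This argument replaces the Alexandrov–Fenchel induction, the reduction to $V(K[n-1],-K)$, and the asymmetry theorem in [3]. The face-lattice theorem of [5] is neither used nor reproved. We also need neither the Brunn–Minkowski inequality nor Minkowski's existence theorem.

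Step 1 is the argument of [7], written for several bodies. Step 2 is the order-doubling argument of [3, §5]. We derive both from a single lemma. Step 4 verifies the known equality for simplices. All four steps are proved in full.

## 2. Background and notation

From now on, **powers of bodies denote repetition**. Thus $K^aM^b$ is the list consisting of $a$ copies of $K$ and $b$ copies of $M$. Script letters denote lists of convex bodies, possibly empty. Linear maps act on lists entry by entry.

We use the following basic facts; see [11, §§1.7, 5.1, 5.3].

**Mixed volumes.** The mixed volume is symmetric, Minkowski multilinear, translation invariant, and monotone under inclusion. A linear map $T$ multiplies it by $|\det T|$. It vanishes if more than $d$ of its arguments lie in one $d$-dimensional subspace.

**The projection formula** [11, Theorem 5.3.1]. On $(\mathbb R^n)^d$, put $W=\frac{(dn)!}{(n!)^d}V$. Split the $d$ factors into two groups, with products $E$ and $F$, and let $P_F$ be the projection onto $F$. If $\mathcal C$ consists of $\dim E$ bodies in $E$, and $\mathcal D$ consists of $\dim F$ arbitrary bodies, then

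$$
W(\mathcal C,\mathcal D)=W_E(\mathcal C)\,W_F(P_F\mathcal D). \tag{2}
$$

The subscripts indicate the ambient spaces. The normalization of $W$ absorbs the usual binomial coefficient.

**Surface area measures.** For a full-dimensional body $A\subset\mathbb R^n$, the measure $S_A$ on $\mathbb S^{n-1}$ is the image of surface area on $\partial A$ under the outer unit normal. Writing $h_L$ for the support function of a convex body $L$, we have

$$
\int u\,dS_A(u)=0,\qquad V(A^{n-1},L)=\frac1n\int h_L\,dS_A. \tag{3}
$$

Differences of support functions are dense in $C(\mathbb S^{n-1})$.

**A bracket notation.** Put $\iota_0=-\Delta_p$, so that $\iota_0+\dots+\iota_p=0$. For lists $\mathcal A_0,\dots,\mathcal A_p$ of bodies in $\mathbb R^n$ with total length $pn$, define

$$
\langle\mathcal A_0;\dots;\mathcal A_p\rangle=W(\iota_0\mathcal A_0,\dots,\iota_p\mathcal A_p).
$$

The left side of (1) is then

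$$
G(k):=\langle K^{n-k_0};\dots;K^{n-k_p}\rangle .
$$

The bracket has three immediate properties.

**(a)** It is symmetric in its $p+1$ lists. Indeed, for a permutation $\sigma$ of $\{0,\dots,p\}$, the map $T(x_1,\dots,x_p)=\sum_{i\ge1}\iota_{\sigma(i)}x_i$ satisfies $T\iota_i=\iota_{\sigma(i)}$ for all $i$, including $i=0$. It has finite order, so $|\det T|=1$.

**(b)** It vanishes if one of the lists has more than $n$ entries.

**(c)** If every $\mathcal A_i$ has length $n$, then $\langle\mathcal A_0;\dots;\mathcal A_p;\varnothing\rangle=\prod_iV(\mathcal A_i)$. To see this, move the empty list to position $0$ and apply (2) repeatedly.

## 3. Three lemmas

**Lemma 1.** *Let $p,q\ge1$ and $s\ge0$, and let $M\subset\mathbb R^n$ be a convex body. Suppose that $\mathcal A_0,\dots,\mathcal A_p$ have total length $pn$ and that $\mathcal B_1,\dots,\mathcal B_q$ have total length $qn-s$. Then*

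$$
\langle\mathcal A_0;\dots;\mathcal A_p\rangle\,\langle M^s;\mathcal B_1;\dots;\mathcal B_q\rangle
\le\sum_{r_0+\dots+r_p=s}\binom sr\,
\langle\mathcal A_0M^{r_0};\dots;\mathcal A_pM^{r_p};\mathcal B_1;\dots;\mathcal B_q\rangle .
$$

*Proof.* Work in $(\mathbb R^n)^{p+q}$ with its maps $\iota_0,\dots,\iota_{p+q}$. Put

$$
\delta=\iota_0+\dots+\iota_p=-(\iota_{p+1}+\dots+\iota_{p+q}),
$$

and consider

$$
W\bigl(\iota_0\mathcal A_0,\dots,\iota_p\mathcal A_p,\ (\delta M)^s,\ \iota_{p+1}\mathcal B_1,\dots,\iota_{p+q}\mathcal B_q\bigr).
$$

The last $qn$ bodies lie in the product of the last $q$ factors, where $\delta=-\Delta_q$. Projection onto the first $p$ factors takes $\iota_0,\dots,\iota_p$ to the corresponding maps for $(\mathbb R^n)^p$. By (2), the displayed quantity is therefore the left side of the lemma.

Now replace $\delta M$ by the larger body $\iota_0M+\dots+\iota_pM$. Expanding by multilinearity gives the right side. ∎

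The next two lemmas are known in greater generality. Lemma 2 is a special case of McMullen's representation theorem [9]. Lemma 3 is close to Lutwak's containment criterion [8]. Both have short direct proofs.

**Lemma 2.** *Let $N>n$ and $m=N-n+1$, and fix convex bodies $C_1,\dots,C_m\subset\mathbb R^n\times\mathbb R^{N-n}$. There is a function $\psi\in C(\mathbb S^{n-1})$ such that every full-dimensional body $A\subset\mathbb R^n$ satisfies*

$$
V\bigl((A\times\{0\})^{n-1},C_1,\dots,C_m\bigr)=\int\psi\,dS_A .
$$

*Proof.* By polarization, the left side is a linear combination, with coefficients independent of $A$, of terms $V((A\times\{0\})^{n-1},C^m)$, where $C$ is a sum of some of the $C_i$. It suffices to treat one such term.

Let $C_y=\{x:(x,y)\in C\}$. For $t\ge0$, Fubini's theorem gives

$$
|C+t(A\times\{0\})|=\int|C_y+tA|\,dy,
$$

where the integral is over those $y$ with $C_y\ne\varnothing$. Comparing coefficients of $t^{n-1}$ and using (3), we get

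$$
\binom N{n-1}V\bigl((A\times\{0\})^{n-1},C^m\bigr)
=n\int V(A^{n-1},C_y)\,dy
=\int\Bigl(\int h_{C_y}(u)\,dy\Bigr)dS_A(u).
$$

The inner integral is continuous in $u$, because the sections $C_y$ are uniformly bounded. ∎

**Lemma 3.** *Let $g\in C(\mathbb S^{n-1})$ satisfy $\int g\,dS_A\ge0$ for every $n$-simplex $A$. Then $\int g\,d\mu\ge0$ for every finite nonnegative measure $\mu$ on $\mathbb S^{n-1}$ with $\int u\,d\mu(u)=0$.*

*Proof.* Extend $g$ to a positively $1$-homogeneous function on $\mathbb R^n$. The point $\int(u,g(u))\,d\mu\in\mathbb R^{n+1}$ lies in the convex cone generated by the compact set $\{(u,g(u)):u\in\mathbb S^{n-1}\}$. By Carathéodory's theorem for cones, it is a nonnegative combination of $n+1$ points of this set. Hence there are $v_0,\dots,v_n\in\mathbb R^n$ with

$$
\sum_iv_i=0,\qquad \sum_ig(v_i)=\int g\,d\mu .
$$

It remains to show that $\sum_i v_i=0$ implies $\sum_i g(v_i)\ge0$. By continuity, we may assume that $v_1,\dots,v_n$ form a basis. Then $A=\{x:x\cdot v_i\le1\text{ for }0\le i\le n\}$ is a simplex. Its outer unit normals, multiplied by the facet areas, are $a_iv_i$ with $a_i>0$. These vectors sum to zero by (3), so all the $a_i$ are equal. Thus $a_0\sum_ig(v_i)=\int g\,dS_A\ge0$. ∎

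## 4. Proof of the theorem

### Step 1. The inequality

Let $M,K_0,\dots,K_p\subset\mathbb R^n$ be convex bodies. Apply Lemma 1 with $\mathcal A_i=K_i^{n-k_i}$, $q=1$, $s=n$ and $\mathcal B_1=\varnothing$. We have $\langle M^n;\varnothing\rangle=|M|$. By (b), only the term $r=k$ survives, and (c) evaluates it. Therefore

$$
|M|\,\langle K_0^{n-k_0};\dots;K_p^{n-k_p}\rangle\le\binom nk\prod_{i=0}^pV(K_i^{n-k_i},M^{k_i}). \tag{4}
$$

Taking all the bodies equal to $K$ proves (1) when $|K|>0$. If $|K|=0$, translate $K$ into a linear hyperplane $H$. All the bodies in (1) then lie in the proper subspace $H\times\dots\times H$, so both sides vanish.

An affine map of $\mathbb R^n$ with linear part $T$ multiplies both sides of (1) by $|\det T|^p$. In Steps 2 and 3 we may therefore assume $|K|=1$. Then $G(k)\le\binom nk$ for every index $k$, of any order $p$.

### Step 2. Equality passes to an index with an entry equal to 1

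Suppose that $G(k)=\binom nk$ and all $k_i<n$. At least two entries of $k$ are positive. By (a), we may assume $k_0,k_1\ge1$.

Apply Lemma 1 to the product $G(k)\,G(k)$, with $q=p$, $M=K$ and $s=n-k_0$. Put $j=k-r$. By (b), we need only sum over those $j=(j_0,\dots,j_p)$ with $0\le j_i\le k_i$ and $\sum_i j_i=k_0$. Using (1) in order $2p$, we obtain

$$
\begin{aligned}
\binom nk^2=G(k)^2
&\le\sum_j\binom{n-k_0}{k-j}\,G(j_0,\dots,j_p,k_1,\dots,k_p)\\
&\le\sum_j\binom{n-k_0}{k-j}\binom{k_0}{j}\binom nk=\binom nk^2 .
\end{aligned}
$$

The last equality is Vandermonde's identity. Every weight $\binom{n-k_0}{k-j}$ is positive, so equality holds in (1) for every index $(j_0,\dots,j_p,k_1,\dots,k_p)$ in the sum.

Choose $j=(k_0-1,1,0,\dots,0)$. Replacing $k$ by the resulting index, and $p$ by $2p$, we now have

$$
G(k)=\binom nk,\qquad k_1=1,\qquad p\ge2 .
$$

### Step 3. Equality with $k_1=1$ forces a simplex

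By Lemma 2, there is a function $\psi\in C(\mathbb S^{n-1})$ such that

$$
\binom nk^{-1}\langle K^{n-k_0};A^{n-1};K^{n-k_2};\dots;K^{n-k_p}\rangle=\frac1n\int\psi\,dS_A
$$

for every full-dimensional $A$. Our equality assumption says that $\frac1n\int\psi\,dS_K=1$.

Fix any convex body $L$. For $t\ge0$, put

$$
M_t=K+tL,\qquad c(t)=\prod_{i\ne1}V(K^{n-k_i},M_t^{k_i}),\qquad g_t=c(t)\,(h_K+th_L)-|M_t|\,\psi .
$$

Apply (4) with $M=M_t$, $K_1=A$, and $K_i=K$ for $i\ne1$. By (3), it says precisely that

$$
\int g_t\,dS_A\ge0\quad\text{for every full-dimensional }A. \tag{5}
$$

For $A=K$, this inequality is sharp to first order in $t$. Indeed, let $v=V(K^{n-1},L)$. Since $\sum_{i\ne1}k_i=n-1$, multilinearity gives

$$
c(t)=1+(n-1)vt+O(t^2),\qquad |M_t|=1+nvt+O(t^2).
$$

Consequently,

$$
\frac1n\int g_t\,dS_K=c(t)(1+vt)-|M_t|=O(t^2). \tag{6}
$$

Let $\Omega$ be the support of $S_K$. Suppose that $f\in C(\Omega)$ satisfies the $n+1$ linear conditions

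$$
\int u\,f(u)\,dS_K(u)=0,\qquad \int h_K\,f\,dS_K=0. \tag{7}
$$

We claim that $f=0$. After scaling, we may assume $|f|\le1$. By (3), (5) and (7), Lemma 3 applies to $g_t$ and to both measures $(1\pm f)S_K$. Hence

$$
\Bigl|\int g_t\,f\,dS_K\Bigr|\le\int g_t\,dS_K . \tag{8}
$$

At $t=0$, the right side vanishes and $g_0=h_K-\psi$. Together with (7), this gives $\int\psi f\,dS_K=0$. For $t>0$, (6) and (8) therefore yield

$$
t\,c(t)\,\Bigl|\int h_L\,f\,dS_K\Bigr|=O(t^2).
$$

Dividing by $t$ and letting $t\downarrow0$, we get $\int h_Lf\,dS_K=0$. The body $L$ was arbitrary, and differences of support functions are dense in $C(\mathbb S^{n-1})$. Thus the signed measure $fS_K$ is zero, and so $f=0$ on $\Omega$, as claimed.

The $n+1$ linear functionals in (7) have trivial common kernel, so $\dim C(\Omega)\le n+1$. Hence **$\Omega$ has at most $n+1$ points.**

Finally, as for every full-dimensional convex body,

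$$
K=\{x:x\cdot u\le h_K(u)\text{ for all }u\in\Omega\}.
$$

To check this, let $x\notin K$. The part of $\partial K$ lying in the interior of $\operatorname{conv}(K\cup\{x\})$ is nonempty and relatively open, so it has positive area. Every outer normal $u$ of $K$ at such a point satisfies $x\cdot u>h_K(u)$. Therefore some $u\in\Omega$ does too.

So $K$ is a bounded, full-dimensional intersection of at most $n+1$ half-spaces. That is, $K$ is a simplex.

### Step 4. Simplices give equality

By affine invariance, take $K=\{x\in[0,\infty)^n:\sum_lx_l\le1\}$, which has volume $1/n!$. For $t_0,\dots,t_p>0$, put

$$
P=t_0K\times\dots\times t_pK,\qquad \pi(y_0,\dots,y_p)=(y_1-y_0,\dots,y_p-y_0).
$$

Then $\pi(P)=\sum_it_i\iota_iK$. By multilinearity and (b),

$$
|\pi(P)|=\sum_k(n!)^p\,G(k)\prod_{i=0}^p\frac{t_i^{\,n-k_i}}{(n-k_i)!}. \tag{9}
$$

We now compute this volume directly. Subtracting the coordinatewise minimum of $y_0,\dots,y_p$ from every $y_i$ keeps a point $y\in P$ in $P$ and does not change $\pi(y)$. So each point of $\pi(P)$ has exactly one preimage in $P$ with $\min_iy_{i,l}=0$ for every $l$. In other words, $\pi$ maps the union of the faces

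$$
F_\sigma=\{y\in P:y_{\sigma(l),l}=0\text{ for }l=1,\dots,n\},\qquad \sigma:\{1,\dots,n\}\to\{0,\dots,p\},
$$

bijectively onto $\pi(P)$.

These faces have dimension $pn$, and distinct ones meet in lower dimension. On the coordinate subspace spanned by $F_\sigma$, the map $\pi$ is invertible, and both it and its inverse have integer matrices. It therefore preserves volume there.

If $\sigma$ takes each value $i$ exactly $k_i$ times, then $F_\sigma$ is a product of simplices of volumes $t_i^{\,n-k_i}/(n-k_i)!$. There are $\binom nk$ such maps $\sigma$, so

$$
|\pi(P)|=\sum_k\binom nk\prod_{i=0}^p\frac{t_i^{\,n-k_i}}{(n-k_i)!}.
$$

Comparison with (9) gives $G(k)=\binom nk(n!)^{-p}=\binom nk|K|^p$. This completes the proof of the theorem. ∎

**Remark.** The perturbation $(1\pm f)S_K$ in Step 3 comes from the classical idea of Blaschke decomposition; see [2] for polytopes and [1] for its use in extremal problems. Here it is combined with the freedom to vary the auxiliary body $M$ in (4).
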